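\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem.}[section]
  \newtheorem{lemma}[thm]{Lemma.}}
{\theorembodyfont{\rmfamily}
  \newtheorem{definition}[thm]{Definition.}
  \newtheorem{remark}[thm]{Remark.}
  \newtheorem{notation}[thm]{Notation.}}
\numberwithin{equation}{section}

\newenvironment{pf}[1][Proof.]{\par\medskip\noindent{\it #1}\ }%
{\nobreak\hfill$\scriptstyle\blacksquare$\par\medskip}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\CF{{\mathcal F}}
\def\CH{{\mathcal H}}
\def\CK{{\mathcal K}}
\def\CM{{\mathcal M}}
\def\unit{{\bf 1}}
\def\dd{\,{\rm d}}
\def\eps{\varepsilon}
\def\supp{{\rm supp}}

\begin{document}

\title{\bf An elementary construction of Brown measures and spectral subspaces for commuting operators.}
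\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of Schultz's theorem on commuting operators $T_1,\ldots,T_n$ in a type II$_1$ factor: they have a joint Brown measure, which is characterized by Fuglede--Kadison determinants and is compatible with polynomial maps, and to each Borel set in $\C^n$ there corresponds a largest invariant subspace, whose trace is the measure of the set. The earlier proofs rest on the invariant subspace theorem of Haagerup and Schultz. The present one uses only the basic properties of the determinant and of the Brown measure of one operator, and it yields the Haagerup--Schultz theorem as the case $n=1$. The invariant subspaces come from the kernel of an explicit decreasing limit of positive operators.
\end{abstract}

\section{Introduction.}

Let $(\CM,\tau)$ be a type II$_1$ factor acting on a Hilbert space $\CH$. Brown \cite{Bro} attached to each $T\in\CM$ a compactly supported probability measure $\mu_T$ on $\C$, determined by
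\begin{equation}\label{brown}
\tau(\log|T-\lambda\unit|)=\int_\C\log|z-\lambda|\dd\mu_T(z),\qquad\lambda\in\C.
\end{equation}
Haagerup and Schultz \cite{HS2} then found, for each Borel set in $\C$, a $T$-hyperinvariant subspace which carries exactly the corresponding part of $\mu_T$. In \cite{S}, Schultz extended both results to commuting operators $T_1,\ldots,T_n\in\CM$. Her theorem consists of three statements.
\begin{itemize}
\item[(A)] Exactly one compactly supported Borel probability measure $\mu=\mu_{T_1,\ldots,T_n}$ on $\C^n$ satisfies
\begin{equation}\label{det}
\tau\Big(\log\Big|\sum_{i=1}^n\alpha_iT_i-\unit\Big|\Big)
=\int_{\C^n}\log\Big|\sum_{i=1}^n\alpha_iz_i-1\Big|\dd\mu(z),
\qquad\alpha_1,\ldots,\alpha_n\in\C.
\end{equation}
\item[(B)] For $q\in\C[z_1,\ldots,z_n]$, the Brown measure of $q(T_1,\ldots,T_n)$ is the push-forward measure $q_*\mu$.
\item[(C)] Let $B\subseteq\C^n$ be a Borel set. Among the closed subspaces $\CK$ which are affiliated with $\CM$, are invariant under $T_1,\ldots,T_n$, and have $\mu_{T_1|_\CK,\ldots,T_n|_\CK}$ concentrated on $B$, there is a largest one. The projection onto it has trace $\mu(B)$.
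\end{itemize}
In (C) the zero subspace is assigned the zero measure.

The proof in \cite{S} turns the Haagerup--Schultz subspaces into a measure whose values are unbounded idempotents. It obtains $\mu$ from an extension theorem for separately $\sigma$-additive set functions, and it treats sums and products by means of a spectral radius formula from \cite{HS2}. Charlesworth, Dykema, Sukochev and Zanin \cite{CDSZ} gave a second construction of the measure and the subspaces, in which lattice identities for projections replace the unbounded idempotents. Both constructions start from the main theorem of \cite{HS2}. That theorem is proved by perturbing $T$ by a free quotient of circular elements, integrating the resolvent in $L^p$ with $p<1$, and passing to an ultrapower.

We prove (A), (B) and (C) without any of these tools, and without assuming the theorem of \cite{HS2}. In section~3 we show directly that the operators
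\begin{equation}\label{Xk}
X_k=(T^k)^*\Big(\sum_{j=0}^{k-1}T^j(T^j)^*\Big)^{-1}T^k
\end{equation}
decrease, and that the kernel of their limit is a hyperinvariant subspace which cuts $\mu_T$ along the unit circle. In section~4 finitely many such cuts bring commuting operators into block triangular form, with nearly a point mass as the Brown measure of each diagonal block. The normalized traces of the blocks are linear and nearly multiplicative, and (A) and (B) follow together by compactness. In section~5 we pass from discs to Borel sets by Kaplansky's formula, which gives (C). Section~2 lists the classical facts that we use and proves one lemma, on which sections~3 and~5 both rely.

Several ingredients have earlier sources. The operators \eqref{Xk} and the Riccati equation for their limit belong to linear control theory. There $\langle X_k\xi,\xi\rangle$ is the least energy $\sum\|u_j\|^2$ that steers $x_{j+1}=Tx_j+u_j$ from $\xi$ to $0$ in $k$ steps. The relation between vanishing energy, the Riccati equation and the spectrum was studied by Priola and Zabczyk \cite{PZ} and, in discrete time, by Ichikawa \cite{I}; for matrices, the content of section~3 is familiar in that subject. Monotone limits of solutions of Riccati equations are also used in \cite{JW}, to construct invariant subspaces for Hamiltonian operator matrices. What we add is the determinant argument which connects this construction with the Brown measure. The triangular forms in section~4 are finite versions of those in \cite{DSZ} and \cite{CDSZ}. In \cite{CDSZ} they are derived from the joint measure and subspaces, whereas here they serve to construct the measure. The argument for uniqueness in (A) is Schultz's.

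\section{Brown measures in corners of $\CM$.}

The factor property will play no role. From now on $\CM\subseteq B(\CH)$ is any von Neumann algebra with a faithful, normal, tracial state $\tau$. A projection $P$ is $T$-{\it invariant} if $TP=PTP$, and $T$-{\it hyperinvariant} if it is invariant for every operator in $B(\CH)$ that commutes with $T$. We write $P^\perp=\unit-P$. The logarithm of the Fuglede--Kadison determinant is
\begin{equation}\label{L}
L(T)=\tau(\log|T|)=\inf_{\eps>0}\tfrac12\,\tau\big(\log(T^*T+\eps\unit)\big)\in[-\infty,\infty).
\end{equation}
Apart from textbook material, the following facts are all that we quote. Part (a) is from \cite{FK}, and (b) and (c) are from \cite{Bro}. For (c), see also \cite[Proposition~2.24]{HS1}.

\begin{thm}\label{facts} Let $S,T\in\CM$.
\begin{itemize}
\item[(a)] $L(ST)=L(S)+L(T)$ and $L(T^*)=L(T)$. If $0\leq S\leq T$, then $L(S)\leq L(T)$.
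\item[(b)] There is a unique compactly supported probability measure $\mu_T$ satisfying \eqref{brown}, and its support lies in $\sigma(T)$. For $p\in\C[z]$ one has $\mu_{p(T)}=p_*\mu_T$ and $\tau(p(T))=\int p\dd\mu_T$.
\item[(c)] If $P\in\CM$ is a $T$-invariant projection other than $0$ and $\unit$, then
\[
\mu_T=\tau(P)\,\mu_{PTP}+\tau(P^\perp)\,\mu_{P^\perp TP^\perp},
\]
where the measures on the right are computed in $P\CM P$ and $P^\perp\CM P^\perp$ with their normalized traces.
\end{itemize}
\end{thm}

\begin{notation} For a non-zero projection $E\in\CM$ and for $S\in\CM$, put
\[
\tau_E(S)=\frac{\tau(ESE)}{\tau(E)},\qquad \mu_S^E=\tau(E)\,\mu_{ESE},
\]
with $\mu_{ESE}$ computed in $(E\CM E,\tau_E)$. Put also $\mu_S^0=0$. Thus $\tau_E$ is a state on $\CM$, and $\mu_S^E$ has total mass $\tau(E)$.
\end{notation}

If $P\leq Q$ and $E=Q-P$, then $S\mapsto ESE$ is multiplicative on the algebra of operators leaving $P$ and $Q$ invariant, because $ESS'E=ES(P+E)S'E$ and $ESP=0$. If $P\leq Q\leq R$ are $S$-invariant projections in $\CM$, then $Q-P$ is invariant for $(R-P)S(R-P)$, so Theorem~\ref{facts}(c) gives
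\begin{equation}\label{add}
\mu_S^{R-P}=\mu_S^{Q-P}+\mu_S^{R-Q}.
\end{equation}

Suppose that a bounded sequence $(A_k)$ in $\CM$ converges strongly to $A$. Then it converges in $\|\cdot\|_2$, so $\tau(g(A_k^*A_k))\to\tau(g(A^*A))$ for polynomials $g$, and hence for all continuous $g$ on $[0,\infty)$. By \eqref{L},
\begin{equation}\label{usc}
\limsup_{k\to\infty}L(A_k)\leq L(A).
\end{equation}
This allows us to cancel an injective intertwiner, even if its determinant is zero.

\begin{lemma}\label{cancel} Let $A,A',Y\in\CM$, where $Y$ is positive and injective. If $YA=A'Y$, then $\mu_A=\mu_{A'}$.
\end{lemma}

\begin{pf} For $\eps>0$,
\[
(Y+\eps\unit)A(Y+\eps\unit)^{-1}=A'+(A-A')\,\eps(Y+\eps\unit)^{-1}.
\]
The value of $L$ at the left-hand side is $L(A)$. Since $Y$ is injective, the contractions $\eps(Y+\eps\unit)^{-1}$ tend strongly to $0$ as $\eps\to0$. Hence $L(A)\leq L(A')$ by \eqref{usc}. The relation $Y(A')^*=A^*Y$ gives the opposite inequality. The same applies to $A-\lambda\unit$ and $A'-\lambda\unit$ for every $\lambda\in\C$, so $\mu_A=\mu_{A'}$.
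\end{pf}

\section{A hyperinvariant subspace associated with a disc.}

In this section we prove:

\begin{thm}\label{disc} Let $T\in\CM$, and let $D\subseteq\C$ be an open disc. There is a $T$-hyperinvariant projection $P\in\CM$ such that $\mu_T^P$ is concentrated on $\overline D$ and $\mu_T^{P^\perp}$ is concentrated on $\C\setminus D$.
\end{thm}

Let $f(t)=t/(1+t)$ for $t\geq0$, and for $k\geq1$ put
\[
G_k=\sum_{j=0}^{k-1}T^j(T^j)^*\geq\unit,\qquad Y_k=G_k^{-1/2}T^k,\qquad X_k=Y_k^*Y_k.
\]

\begin{lemma}\label{riccati} The sequence $(X_k)$ decreases. Its strong limit $X\in\CM$ has the following properties:
\begin{itemize}
\item[(i)] $X=T^*f(X)T$,
\item[(ii)] $\ker X$ is $T$-hyperinvariant,
\item[(iii)] $\int_\C\log^+|z|\dd\mu_T(z)\leq\frac12L(\unit+X)$.
\end{itemize}
\end{lemma}

\begin{pf} (i) We have
\begin{equation}\label{G}
G_{k+1}=G_k+T^k(T^k)^*=G_k^{1/2}(\unit+Y_kY_k^*)G_k^{1/2}.
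\end{equation}
Therefore $f(X_k)=Y_k^*(\unit+Y_kY_k^*)^{-1}Y_k=(T^k)^*G_{k+1}^{-1}T^k$, and so
\[
X_{k+1}=T^*f(X_k)T.
\]
In particular $X_2\leq T^*T=X_1$. The map $A\mapsto f(A)=\unit-(\unit+A)^{-1}$ preserves the order of positive operators, so $(X_k)$ decreases by induction. Moreover,
\[
f(X_k)-f(X)=(\unit+X_k)^{-1}(X_k-X)(\unit+X)^{-1}\to0
\]
strongly, and (i) follows.

(ii) Let $S\in B(\CH)$ be a contraction commuting with $T$. Then
\[
SG_kS^*=\sum_{j=0}^{k-1}T^jSS^*(T^j)^*\leq G_k,
\]
so $C_k=G_k^{-1/2}SG_k^{1/2}$ is a contraction. Since $Y_kS=C_kY_k$, we get $S^*X_kS\leq X_k$. In the limit $S^*XS\leq X$, and thus $S$ maps $\ker X$ into itself.

(iii) The operators $Y_kY_k^*$ and $X_k$ have the same distribution with respect to $\tau$, so \eqref{G} gives $L(G_{k+1})=L(G_k)+L(\unit+X_k)$. Also $L(G_1)=0$. For $|w|=1$,
\[
(T^k-w\unit)(T^k-w\unit)^*\leq2\big(\unit+T^k(T^k)^*\big)\leq2G_{k+1}.
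\]
Applying $L$ and Theorem~\ref{facts}(a) and (b), we obtain
\[
2\int_\C\log|z^k-w|\dd\mu_T(z)=2L(T^k-w\unit)\leq\log2+\sum_{j=1}^kL(\unit+X_j).
\]
The mean of $\log|z^k-w|$ over the circle $|w|=1$ is $k\log^+|z|$. The integrand is bounded above on the support of $\mu_T$, so we may take this mean under the integral sign. Hence
\[
2\int_\C\log^+|z|\dd\mu_T(z)\leq\frac{\log2}{k}+\frac1k\sum_{j=1}^kL(\unit+X_j).
\]
By \eqref{usc}, the upper limit of the right-hand side as $k\to\infty$ is at most $L(\unit+X)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{disc}.] Replacing $T$ by $aT+b\unit$ for suitable $a\neq0$ and $b$, we may assume that $D$ is the open unit disc. Let $P\in\CM$ be the projection onto $\ker X$, and let $E=P^\perp$. By Lemma~\ref{riccati}(ii), $P$ is hyperinvariant. We claim that
\begin{equation}\label{outer}
\mu_T^E(D)=0\qquad\text{and}\qquad\int_\C\log^+|z|\dd\mu_T^E(z)=\tfrac12L(\unit+X).
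\end{equation}
If $E=0$, then $X=0$ and this is trivial. Otherwise we work in $E\CM E$, where $X$ is injective. With $A=ETE$, Lemma~\ref{riccati}(i) gives $X=A^*f(X)A$. The polar decomposition of $f(X)^{1/2}A$ is therefore
\[
f(X)^{1/2}A=UX^{1/2},
\]
where $U$ is an isometry in $E\CM E$. As this algebra is finite, $U$ is unitary. Multiplying by $(E+X)^{1/2}$ we find that
\[
X^{1/2}A=A'X^{1/2},\qquad\text{where }A'=(E+X)^{1/2}U.
\]
By Lemma~\ref{cancel}, $\mu_T^E=\tau(E)\mu_{A'}$. The operator $A'$ has a contractive inverse in $E\CM E$, so its spectrum does not meet $D$. Thus $\mu_T^E(D)=0$, and
\[
\int_\C\log^+|z|\dd\mu_T^E(z)=\tau(E)\int_\C\log|z|\dd\mu_{A'}(z)
=\tfrac12\tau(E)\,\tau_E\big(\log(E+X)\big)=\tfrac12L(\unit+X).
\]
This proves \eqref{outer}. Since $\mu_T=\mu_T^P+\mu_T^E$, it follows from \eqref{outer} and Lemma~\ref{riccati}(iii) that $\int\log^+|z|\dd\mu_T^P(z)\leq0$. Hence $\mu_T^P$ is concentrated on $\overline D$.
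\end{pf}

\section{The joint Brown measure of $T_1,\ldots,T_n\in\CM$.}

For the rest of the paper $T_1,\ldots,T_n\in\CM$ are commuting operators, and $\CA$ is the commutative algebra of all polynomials in them. An {\it invariant projection} means a projection in $\CM$ which is invariant for every element of $\CA$. Statements (A) and (B) are contained in:

\begin{thm}\label{measure} There is a compactly supported Borel probability measure $\mu=\mu_{T_1,\ldots,T_n}$ on $\C^n$ such that
\begin{equation}\label{poly}
q_*\mu=\mu_{q(T_1,\ldots,T_n)},\qquad q\in\C[z_1,\ldots,z_n].
\end{equation}
It satisfies \eqref{det}, and no other compactly supported Borel probability measure does.
\end{thm}

By a {\it flag} we mean a finite chain $0=P_0<P_1<\cdots<P_m=\unit$ of invariant projections, and we call the projections $P_j-P_{j-1}$ its {\it blocks}. By \eqref{add}, $\mu_S=\sum_E\mu_S^E$ for $S\in\CA$, where $E$ runs through the blocks.

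\begin{lemma}\label{flag} Let $\CF\subseteq\CA$ be finite, and let $\eps>0$. There is a flag such that, for every block $E$ and every $S\in\CF$, the measure $\mu_S^E$ is concentrated on $\{z\in\C:|z-\tau_E(S)|\leq\eps\}$.
\end{lemma}

\begin{pf} Let $S\in\CA$, and let $D$ be an open disc. We first show that any flag can be refined so that
\begin{equation}\label{either}
\text{for each block $E$, $\mu_S^E$ is concentrated on $\overline D$ or on $\C\setminus D$.}
\end{equation}
Given a block $E=P_j-P_{j-1}$, apply Theorem~\ref{disc} to $ESE\in E\CM E$ and $D$. The resulting projection $R\leq E$ is invariant for $E\CA E$, because this algebra is commutative and contains $ESE$. Hence $P_{j-1}+R$ is an invariant projection. Inserting these projections for all $j$, and omitting repetitions, we obtain \eqref{either}. By \eqref{add}, this property survives further refinement.

For each $S\in\CF$, cover $\sigma(S)$ by finitely many open discs $D$ of diameter $\eps$. Starting from $0<\unit$, refine until \eqref{either} holds for all these pairs $(S,D)$. Let $E$ be a block of the final flag, and let $S\in\CF$. Since $0\neq\mu_S^E\leq\mu_S$, one of the discs chosen for $S$ has $\mu_S^E(D)>0$. Then $\mu_S^E$ is concentrated on $\overline D$. Its barycentre, which is $\tau_E(S)$ by Theorem~\ref{facts}(b), also lies in $\overline D$.
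\end{pf}

\begin{pf}[Proof of Theorem~\ref{measure}.] Let $\Sigma$ be the state space of $\CM$, which is compact in the weak$^*$ topology. For each pair $(\CF,\eps)$ choose a flag as in Lemma~\ref{flag}, and define a probability measure on $\Sigma$ by
\[
\rho_{\CF,\eps}=\sum_E\tau(E)\,\delta_{\tau_E},
\]
where $E$ runs through the blocks. Let $S\in\CF$. Since $\mu_S=\sum_E\mu_S^E$, every $1$-Lipschitz function $g:\C\to\R$ satisfies
\begin{equation}\label{law}
\Big|\int_\Sigma g(\varphi(S))\dd\rho_{\CF,\eps}(\varphi)-\int_\C g\dd\mu_S\Big|\leq\eps.
\end{equation}
For each block we have $ES^2E=(ESE)^2$, so Theorem~\ref{facts}(b) gives
\[
\tau_E(S^2)-\tau_E(S)^2=\int_\C(z-\tau_E(S))^2\dd\mu_{ESE}(z).
\]
Consequently,
\begin{equation}\label{square}
\int_\Sigma|\varphi(S^2)-\varphi(S)^2|\dd\rho_{\CF,\eps}(\varphi)\leq\eps^2.
\end{equation}

Direct the pairs $(\CF,\eps)$ by letting $\CF$ increase and $\eps$ decrease. The Radon probability measures on $\Sigma$ form a weak$^*$ compact set, so the net $(\rho_{\CF,\eps})$ has a cluster point $\rho$. The integrands in \eqref{law} and \eqref{square} are continuous on $\Sigma$. Hence, for every $S\in\CA$, the function $\varphi\mapsto\varphi(S)$ has distribution $\mu_S$ under $\rho$, and $\varphi(S^2)=\varphi(S)^2$ for all $\varphi\in\supp(\rho)$. As $4SS'=(S+S')^2-(S-S')^2$ in $\CA$, every $\varphi\in\supp(\rho)$ is multiplicative on $\CA$. That is,
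\[
\varphi(q(T_1,\ldots,T_n))=q(\varphi(T_1),\ldots,\varphi(T_n)),\qquad q\in\C[z_1,\ldots,z_n].
\]
The push-forward $\mu$ of $\rho$ under the continuous map $\varphi\mapsto(\varphi(T_1),\ldots,\varphi(T_n))$ therefore has compact support and satisfies \eqref{poly}. Taking $q=\sum_i\alpha_iz_i$, and $\lambda=1$ in \eqref{brown}, we get \eqref{det}.

Suppose that $\nu$ is another compactly supported Borel probability measure satisfying \eqref{det}, and let $\ell$ be a complex linear form on $\C^n$. Applying \eqref{det} to the coefficients of $\ell/\lambda$, we see that $\ell_*\nu$ and $\ell_*\mu$ have the same logarithmic potential at every $\lambda\neq0$. Taking Laplacians in the sense of distributions gives $\ell_*\nu=\ell_*\mu$. Every real linear form on $\C^n$ is the real part of some $\ell$, so $\nu$ and $\mu$ have the same Fourier transform. Thus $\nu=\mu$.
\end{pf}

\section{Spectral subspaces for Borel sets in $\C^n$.}

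Let $E=Q-P$, where $P\leq Q$ are invariant projections. The operators $ET_iE$ commute, and we put
\[
\mu^E=\tau(E)\,\mu_{ET_1E,\ldots,ET_nE},
\]
computed in $E\CM E$, with $\mu^0=0$. This measure has total mass $\tau(E)$, and by \eqref{poly},
\begin{equation}\label{polyE}
q_*\mu^E=\mu^E_{q(T_1,\ldots,T_n)},\qquad q\in\C[z_1,\ldots,z_n].
\end{equation}
If $P$ is an invariant projection with range $\CK$, then $\mu^P=\tau(P)\,\mu_{T_1|_\CK,\ldots,T_n|_\CK}$.

\begin{definition} An invariant projection $P$ {\it splits} the Borel set $B\subseteq\C^n$ if $\mu^P(B^c)=0$ and $\mu^{P^\perp}(B)=0$.
\end{definition}

We prove (C) in the following stronger form.

\begin{thm}\label{subspaces} Every Borel set $B\subseteq\C^n$ is split by exactly one invariant projection $P(B)=P_{T_1,\ldots,T_n}(B)$. Moreover,
\begin{itemize}
\item[(i)] $\tau(P(B))=\mu(B)$,
\item[(ii)] $P(B)$ is the largest invariant projection $Q$ for which $\mu^Q$ is concentrated on $B$,
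\item[(iii)] $P(B)$ is invariant for every operator in $B(\CH)$ that commutes with $T_1,\ldots,T_n$,
\item[(iv)] $P(\bigcup_kB_k)=\bigvee_kP(B_k)$ and $P(\bigcap_kB_k)=\bigwedge_kP(B_k)$ for every sequence $(B_k)$ of Borel sets.
\end{itemize}
\end{thm}

\begin{lemma}\label{rules} Let $P,Q,R$ be invariant projections. Then
\begin{itemize}
\item[(a)] $\mu^{R-P}=\mu^{Q-P}+\mu^{R-Q}$ if $P\leq Q\leq R$,
\item[(b)] $\mu^{P-P\wedge Q}=\mu^{P\vee Q-Q}$.
\end{itemize}
\end{lemma}

\begin{pf} As at the end of section~4, a finite measure on $\C^n$ is determined by its push-forwards under linear forms. By \eqref{polyE} it is therefore enough to prove the corresponding identities for each single operator $S\in\CA$. For (a) this is \eqref{add}.

For (b), put $E=P-P\wedge Q$, $F=P\vee Q-Q$ and $Z=Q^\perp P$. The support projection of $Z$ is $E$ and its range projection is $F$; this is the usual proof of Kaplansky's formula (cf.\ \cite[Theorem~6.1.7]{KR}). Thus $Z=V|Z|$ with $V\in\CM$, $V^*V=E$ and $VV^*=F$, and we may assume that $E\neq0$. Invariance of $P$ and $Q$ gives
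\[
ZSP=Q^\perp SP=Q^\perp SZ.
\]
Multiplying by $V^*$ on the left and by $E$ on the right, we get $|Z|(ESE)=(V^*SV)|Z|$. By Lemma~\ref{cancel}, $ESE$ and $V^*SV$ have the same Brown measure in $E\CM E$. The map $x\mapsto V^*xV$ is a trace preserving $*$-isomorphism of $F\CM F$ onto $E\CM E$, and it takes $FSF$ to $V^*SV$. Hence $\mu_S^E=\mu_S^F$.
\end{pf}

\begin{lemma}\label{lattice} If $P_k$ splits $B_k$ for every $k\in\N$, then $\bigvee_kP_k$ splits $\bigcup_kB_k$, and $\bigwedge_kP_k$ splits $\bigcap_kB_k$.
\end{lemma}

\begin{pf} For invariant projections $P$ and $Q$, Lemma~\ref{rules} gives
\begin{align*}
\mu^{P\vee Q}&=\mu^Q+\mu^{P-P\wedge Q}\leq\mu^Q+\mu^P,\\
\mu^{(P\wedge Q)^\perp}&=\mu^{P^\perp}+\mu^{P\vee Q-Q}\leq\mu^{P^\perp}+\mu^{Q^\perp}.
\end{align*}
Let $R=\bigvee_kP_k$ and $R_m=\bigvee_{k\leq m}P_k$. By the first inequality, $\mu^{R_m}\leq\sum_k\mu^{P_k}$. The positive measure $\mu^R-\mu^{R_m}$ has mass $\tau(R-R_m)$, which tends to $0$. Hence $\mu^R\leq\sum_k\mu^{P_k}$, and $\mu^R$ is concentrated on $\bigcup_kB_k$. On the other hand, $\mu^{R^\perp}\leq\mu^{P_k^\perp}$ for each $k$, so $\mu^{R^\perp}$ vanishes on $\bigcup_kB_k$.

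For $R=\bigwedge_kP_k$ the second inequality gives $\mu^{R^\perp}\leq\sum_k\mu^{P_k^\perp}$ in the same way, so $\mu^{R^\perp}$ vanishes on $\bigcap_kB_k$. Since $\mu^R\leq\mu^{P_k}$ for each $k$, the measure $\mu^R$ vanishes on $\bigcup_kB_k^c$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{subspaces}.] Let $\CC$ be the class of Borel sets which are split by some projection with the invariance property in (iii). It contains $\emptyset$, and by Lemma~\ref{lattice} it is closed under countable unions and countable intersections.

Let $D$ be an open disc with $\mu_{T_i}(\partial D)=0$, and let $P$ be the projection given by Theorem~\ref{disc} for $T_i$ and $D$. Since $\mu_{T_i}^P\leq\mu_{T_i}$, the measure $\mu_{T_i}^P$ is concentrated on $D$. By \eqref{polyE} with $q=z_i$, the projection $P$ splits $\{z\in\C^n:z_i\in D\}$, so this set belongs to $\CC$. For a given centre, the condition on $D$ excludes only countably many radii. Thus $\CC$ contains arbitrarily small open polydiscs about every point. By Lindel\"of's theorem it contains all open sets. It then contains all closed sets, these being countable intersections of open sets. The class $\{B: B\in\CC\text{ and }B^c\in\CC\}$ is therefore a $\sigma$-algebra containing the open sets, and every Borel set belongs to $\CC$.

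Now let $P$ be any invariant projection which splits $B$. By Lemma~\ref{rules}(a),
\[
\mu(B)=\mu^P(B)+\mu^{P^\perp}(B)=\mu^P(\C^n)=\tau(P).
\]
Let $Q$ be an invariant projection with $\mu^Q(B^c)=0$. By Lemma~\ref{rules}, the measure
\[
\mu^{Q-P\wedge Q}=\mu^{P\vee Q-P}
\]
is dominated both by $\mu^Q$ and by $\mu^{P^\perp}$, so it vanishes on $B^c$ and on $B$. Its mass $\tau(Q-P\wedge Q)$ is therefore $0$, which means that $Q\leq P$. This proves uniqueness and (i)--(iii). Finally, (iv) follows from uniqueness and Lemma~\ref{lattice}.
\end{pf}

\begin{remark} For $n=1$, Theorem~\ref{subspaces} gives the main theorem of Haagerup and Schultz \cite[Theorem~1.1]{HS2}. For general $n$ we also recover the formulas by which the measure and the subspaces are defined in \cite{S}. Let $q$ be a polynomial, and let $B\subseteq\C$ be a Borel set. By \eqref{polyE}, the projection $P(q^{-1}(B))$ splits $B$ for the single operator $q(T_1,\ldots,T_n)$. By uniqueness,
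\[
P(q^{-1}(B))=P_{q(T_1,\ldots,T_n)}(B).
\]
Taking $q=z_i$ and using (iv) and (i), we get
\[
P(B_1\times\cdots\times B_n)=\bigwedge_{i=1}^nP_{T_i}(B_i),\qquad
\mu(B_1\times\cdots\times B_n)=\tau\Big(\bigwedge_{i=1}^nP_{T_i}(B_i)\Big).
\]
Countable unions of such rectangles are covered by (iv). For an arbitrary Borel set $B\subseteq\C^n$,
\[
P(B)=\bigwedge_{U\supseteq B,\ U\text{ open}}P(U),
\]
because $\leq$ holds by (ii), while the trace of the right-hand side is at most $\inf_U\mu(U)=\mu(B)$.
\end{remark}

\end{document}
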